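\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Temporal regularity for stochastic $p$-Laplace systems]{An elementary proof of temporal regularity for stochastic $p$-Laplace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wichmann proved that a strong solution $u$ of the stochastic $p$-Laplace system, $p\in[2,\infty)$, has half a time derivative in an exponential Besov-Orlicz space, and that its nonlinear gradient has half a time derivative in a Nikolskii space. We give a short direct proof of both estimates, without stochastic integration in Banach spaces. The first follows from one explicit supermartingale. The second follows from the convexity of the energy and Davis' inequality for real martingales.
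\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\mathcal{O}\subset\R^n$, a final time $T>0$ and parameters $p\in[2,\infty)$ and $\kappa\geq0$. This note concerns the regularity in time of the $\R^N$-valued solution $u$ of the stochastic $p$-Laplace system
\begin{equation}\label{eq:system}
\begin{aligned}
\mathrm{d}u-\Div S(\nabla u)\dd t&=G(u)\dd W &&\text{in }(0,T)\times\mathcal{O},\\
u&=0&&\text{on }(0,T)\times\partial\mathcal{O},\\
u(0)&=u_0&&\text{in }\mathcal{O}.
\end{aligned}
\end{equation}
Here $S(\xi):=(\kappa+\abs{\xi})^{p-2}\xi$, and the noise is described in Assumption~\ref{ass:noise}. Along with $u$ one studies the nonlinear gradient $V(\nabla u)$, where $V(\xi):=(\kappa+\abs{\xi})^{(p-2)/2}\xi$. These two quantities govern the convergence of time discretizations, see \cite{BHL21,DHW23}.

Strong solutions, for which $\Div S(\nabla u)$ is square integrable, were constructed by Gess \cite{Ges12}. The benchmark for their time regularity is Brownian motion, whose paths lie in $B^{1/2}_{\Phi_2,\infty}$ with $\Phi_2(t)=e^{t^2}-1$, see \cite{Cie93,HV08}. Breit and Hofmanov\'a \cite{BH16} proposed that $V(\nabla u)$ has fractional time derivatives of every order below $1/2$. For linear equations, Agresti and Veraar \cite{AV26} showed that this can fail if the noise has no spatial regularity. Under Assumption~\ref{ass:noise}, the two main theorems of Wichmann \cite{Wic23} reach the endpoint:
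\begin{subequations}\label{eq:main}
\begin{align}
u&\in L^2\big(\Omega;B^{1/2}_{\Phi_2,\infty}(0,T;L^2(\mathcal{O}))\big),\label{eq:main-u}\\
V(\nabla u)&\in L^2\big(\Omega;B^{1/2}_{2,\infty}(0,T;L^2(\mathcal{O}))\big).\label{eq:main-V}
\end{align}
\end{subequations}
The method was extended to the $p$-Stokes system in \cite{Wic24}.

To our knowledge, the existing proofs of \eqref{eq:main} rest on the theorem of Ondrej\'at and Veraar \cite[Theorem~3.2]{OV20} on stochastic integrals in $2$-smooth Banach spaces, which for \eqref{eq:main-V} is applied in $W^{1,p}(\mathcal{O})$. That route uses $\gamma$-radonifying operators and Seidler's Burkholder-Davis-Gundy inequality with sharp growth of the constant \cite{Sei10}. It proves a Besov estimate for every finite exponent, sums these estimates in a power series, and then treats unbounded integrands by stopping times.

We prove \eqref{eq:main} without these tools, and with the same bounds as in \cite{Wic23} (Theorems~\ref{thm:besov} and~\ref{thm:nikolskii}). From stochastic analysis we need only It\^o's formula in Hilbert space, the maximal inequality for supermartingales and Davis' inequality.

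The main new point concerns \eqref{eq:main-V}. We bound the increments of $V(\nabla u)$ by the Bregman distance of the energy $\mathcal{J}$, in place of the monotonicity expression of $S$. With $A=\Div S(\nabla u)$ this gives
\begin{equation*}
\norm{V(\nabla u(t+h))-V(\nabla u(t))}_{L^2}^2\lesssim\mathcal{J}(u(t+h))-\mathcal{J}(u(t))+\big(A(t),u(t+h)-u(t)\big).
\end{equation*}
After integration in $t$ the energies telescope. In the last term $A$ is evaluated at the earlier time only, so its integral is a real-valued It\^o integral against $u$. No path regularity of the stochastic forcing is needed. For \eqref{eq:main-u} we control the exponential of the oscillation on a dyadic interval directly by a supermartingale, so that no summation over exponents occurs.

Several ingredients are borrowed. Centring dyadic blocks by conditional expectations and using their orthogonality is the device of \cite{OV20}, where it is applied to powers of increments; see also \cite{HV08} for Brownian motion and \cite{OSK18} for a time change argument in the scalar case. The supermartingale is the Gaussian mixture of Robbins and Siegmund \cite{RS70}, and the dimension-free tail bound that it yields is classical \cite{KS91}. Dividing the integrand by an increasing process and integrating by parts is the trick of Getoor and Sharpe \cite{GS72}. In deterministic problems, convexity is combined with time differences in \cite{AL83,NSV00}. Averaged forward increments approximate It\^o integrals in the calculus of Russo and Vallois \cite{RV93}.

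Section~\ref{sec:setup} fixes the setting and contains two calculus lemmas. Section~\ref{sec:integrals} treats stochastic integrals in Hilbert space, and Section~\ref{sec:besov} deduces \eqref{eq:main-u}. Section~\ref{sec:nikolskii}, which is independent of these two, proves \eqref{eq:main-V}.

\section{Mathematical setup}\label{sec:setup}

We put $I:=[0,T]$ and work on a probability space $(\Omega,\mathcal{F},\mathbb{P})$ with a filtration $(\mathcal{F}_t)_{t\in I}$ satisfying the usual conditions. Constants hidden in $\lesssim$ are deterministic. They may depend on $n,N,p,\kappa,T,\mathcal{O}$, on the constant in Assumption~\ref{ass:noise}, and on the moment exponent $q$ where one appears.

\subsection{Function spaces}

The subscripts $\omega,t,x$ refer to $\Omega,I,\mathcal{O}$. For example, $L^q_\omega L^\infty_tL^2_x=L^q(\Omega;L^\infty(I;L^2(\mathcal{O})))$. The pairing $(\cdot,\cdot)$ is the integral over $\mathcal{O}$ of the Euclidean product, and $p':=p/(p-1)$.

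Let $X$ be a Banach space, $f:I\to X$ and $0<h\leq T$. We write $\tau_hf(t):=f(t+h)-f(t)$ for $t\in I_h:=[0,T-h]$, and set
\begin{align*}
\norm{f}_{L^\Phi(I;X)}&:=\inf\Big\{\lambda>0:\int_I\Phi\big(\norm{f(t)}_X/\lambda\big)\dd t\leq1\Big\},\\
[f]_{B^{1/2}_{\Phi,\infty}X}&:=\sup_{0<h\leq T}h^{-1/2}\norm{\tau_hf}_{L^\Phi(I_h;X)}.
\end{align*}
The norm of $B^{1/2}_{\Phi,\infty}X$ is the sum of these two quantities. The choice $\Phi(t)=t^2$ gives the Nikolskii space $B^{1/2}_{2,\infty}X$. As these spaces are not separable, membership of $L^2_\omega B^{1/2}_{\Phi,\infty}X$ is understood in the usual sense that the pathwise norm has a finite second moment. For $\Phi_2(t)=e^{t^2}-1$ the definition gives, on $I$ and on each subinterval,
\begin{equation}\label{eq:cT}
\norm{f}_{L^{\Phi_2}}\leq c_T\norm{f}_{L^\infty},\qquad c_T:=\big(\log(1+1/T)\big)^{-1/2}.
\end{equation}
The dyadic step sizes are denoted by $h_m:=2^{-m}T$, $m\geq0$.

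\subsection{Stochastic integrals}

The hypotheses on the noise are those of \cite{Wic23}.

\begin{assumption}\label{ass:noise}
Let $U$ be a Hilbert space with orthonormal basis $(e_j)_{j\in\mathbb{N}}$, and let $W=\sum_je_j\beta^j$ with independent $(\mathcal{F}_t)$-Brownian motions $\beta^j$. The coefficient acts by $G(v)e_j=g_j(\cdot,v)$. The functions $g_j\in C^1(\mathcal{O}\times\R^N;\R^N)$ extend continuously by zero to $\partial\mathcal{O}\times\R^N$, and there is a constant $c$ such that for all $(x,\xi)\in\mathcal{O}\times\R^N$
\begin{equation*}
\sum_j\big(\abs{g_j(x,\xi)}^2+\abs{\nabla_xg_j(x,\xi)}^2\big)\leq c(1+\abs{\xi}^2),\qquad\sum_j\abs{\nabla_\xi g_j(x,\xi)}^2\leq c.
\end{equation*}
\end{assumption}

In particular, the Hilbert-Schmidt norm of $G(v)$ satisfies
\begin{equation}\label{eq:HS}
\norm{G(v)}_{L_2(U;L^2_x)}\lesssim1+\norm{v}_{L^2_x}.
\end{equation}
Besides It\^o's formula and the product rule in Hilbert space \cite{DZ14}, we use two textbook inequalities \cite{RY99}. A non-negative continuous supermartingale $(\mathcal{E}_t)_{t\geq s}$ with $\mathcal{E}_s=1$ satisfies
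\begin{equation}\label{eq:maximal}
\mathbb{P}\Big(\sup_t\mathcal{E}_t>\lambda\,\Big|\,\mathcal{F}_s\Big)\leq\lambda^{-1}\qquad\text{for all }\lambda>0.
\end{equation}
A progressively measurable process $a=(a_j)$ with paths in $L^2(I;\ell^2)$ satisfies Davis' inequality
\begin{equation}\label{eq:davis}
\E\Big|\sum_j\int_0^Ta_j\dd\beta^j\Big|\lesssim\E\norm{a}_{L^2(I;\ell^2)}.
\end{equation}
The spatial regularity of the noise enters only through the following lemma.

\begin{lemma}\label{lem:noise}
Let $v\in W^{1,p}_{0,x}$. Then $g_j(\cdot,v)\in W^{1,p}_{0,x}$ for every $j$, and for all $F\in L^{p'}_x$
\begin{equation*}
\Big(\sum_j\big(F,\nabla[g_j(\cdot,v)]\big)^2\Big)^{1/2}\lesssim\norm{F}_{L^{p'}_x}\big(1+\norm{v}_{W^{1,p}_x}\big).
\end{equation*}
\end{lemma}

\begin{proof}
If $v\in C^\infty_0(\mathcal{O})$, then $g_j(\cdot,v)$ has the bounded gradient $\nabla_xg_j(\cdot,v)+\nabla_\xi g_j(\cdot,v)\nabla v$ and vanishes continuously on $\partial\mathcal{O}$. So it belongs to $W^{1,p}_{0,x}$. By density and dominated convergence, this membership and the formula for the gradient extend to all $v\in W^{1,p}_{0,x}$. Hence $(\sum_j\abs{\nabla[g_j(\cdot,v)]}^2)^{1/2}\lesssim1+\abs{v}+\abs{\nabla v}$ almost everywhere. Minkowski's and H\"older's inequalities give the estimate.
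\end{proof}

\subsection{Gradient flow structure}

Let $\varphi(t):=\int_0^t(\kappa+r)^{p-2}r\dd r$, so that $S$ is the gradient of $\xi\mapsto\varphi(\abs{\xi})$. The energy and the Bregman distance of its integrand are
\begin{equation*}
\mathcal{J}(v):=\int_{\mathcal{O}}\varphi(\abs{\nabla v})\dd x,\qquad\mathcal{B}(a,b):=\varphi(\abs{a})-\varphi(\abs{b})-S(b):(a-b).
\end{equation*}
Inequalities of the following type are well known, cf.\ \cite{DE08}.

\begin{lemma}\label{lem:bregman}
For all $a,b\in\R^{n\times N}$,
\begin{equation*}
\abs{V(a)-V(b)}^2\lesssim\mathcal{B}(a,b),\qquad\abs{S(a)-S(b)}^2\lesssim(\kappa+\abs{a}+\abs{b})^{p-2}\mathcal{B}(a,b).
\end{equation*}
\end{lemma}

\begin{proof}
Put $w:=(\kappa+\abs{a}+\abs{b})^{p-2}$. The maps $S$ and $V$ are $C^1$. The derivative $S'(\xi)$ is symmetric with eigenvalues between $(\kappa+\abs{\xi})^{p-2}$ and $(p-1)(\kappa+\abs{\xi})^{p-2}$, and $\abs{V'(\xi)}^2\lesssim(\kappa+\abs{\xi})^{p-2}$. Thus $\abs{V(a)-V(b)}^2\lesssim w\abs{a-b}^2$ and $\abs{S(a)-S(b)}^2\lesssim w^2\abs{a-b}^2$. By Taylor's formula,
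\begin{equation*}
\mathcal{B}(a,b)\geq\abs{a-b}^2\int_0^1(1-r)\big(\kappa+\abs{b+r(a-b)}\big)^{p-2}\dd r\gtrsim w\abs{a-b}^2.
\end{equation*}
The last step holds because $\abs{b+r(a-b)}\geq(\abs{a}+\abs{b})/4$ on the quarter of the segment next to the endpoint of larger norm.
\end{proof}

\subsection{Strong solutions}

\begin{definition}
An adapted process $u\in L^2_\omega C_tL^2_x\cap L^p_\omega L^p_tW^{1,p}_{0,x}$ is a strong solution of \eqref{eq:system} if $A:=\Div S(\nabla u)\in L^2_\omega L^2_tL^2_x$ and, almost surely for all $t\in I$,
\begin{equation}\label{eq:strong}
u(t)=u_0+\int_0^tA\dd s+M_t,\qquad M_t:=\int_0^tG(u)\dd W.
\end{equation}
\end{definition}

The theorems of \cite{Wic23} are stated for the solution provided by the following result of Gess, which we quote in the form given in \cite[Section~2.4]{Wic23}.

\begin{theorem}[{\cite[Theorem~4.12]{Ges12}}]\label{thm:gess}
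Suppose that $\mathcal{O}$ is bounded and convex, that Assumption~\ref{ass:noise} holds, and that $u_0\in L^p_\omega W^{1,p}_{0,x}$ is $\mathcal{F}_0$-measurable. Then \eqref{eq:system} has exactly one strong solution, and
\begin{equation}\label{eq:energy}
\norm{u}_{L^p_\omega L^\infty_tW^{1,p}_x}^p+\norm{A}_{L^2_\omega L^2_tL^2_x}^2\lesssim\norm{u_0}_{L^p_\omega W^{1,p}_x}^p+1.
\end{equation}
\end{theorem}

The zero trace of $u_0$ is left implicit in \cite{Wic23}. It is forced by \eqref{eq:energy} and the continuity of $u$ in $L^2_x$. Our estimates hold for arbitrary strong solutions, and \eqref{eq:energy} serves only to express the final bounds through $u_0$.

\section{Time regularity for strong solutions}

\subsection{Oscillation of stochastic integrals}\label{sec:integrals}

We begin with a pathwise bound in Hilbert space. It takes the place of \cite[Theorem~3.2]{OV20} in the proof of \eqref{eq:main-u}.

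\begin{proposition}\label{prop:integral}
Let $H$ be a separable Hilbert space and $M=\int_0^\cdot\Psi\dd W$, where $\Psi$ is progressively measurable with values in $L_2(U;H)$. Suppose that $\norm{\Psi_t}_{L_2(U;H)}\leq\Gamma_t$ for a positive, continuous, non-decreasing, adapted process $\Gamma$. Then there is a random variable $Z\geq0$ with $\E e^{Z^2}\leq18$ such that almost surely
\begin{equation*}
[M]_{B^{1/2}_{\Phi_2,\infty}H}\leq34\,(1+c_TZ)\,\Gamma_T.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\widetilde M:=\int_0^\cdot\Gamma^{-1}\Psi\dd W$, and let $\mathcal{D}_m$ be the partition of $I$ into $2^m$ closed intervals of length $h_m$. For $Q=[s,s+\ell]\in\mathcal{D}_m$ and $t\in Q$ put $Y_t:=\norm{\widetilde M_t-\widetilde M_s}_H^2$. Define
\begin{equation*}
\xi_Q:=\sup_{t\in Q}\exp\Big(\frac{Y_t}{16\ell}\Big),\qquad\Xi:=\sup_{m\geq0}2^{-m}\sum_{Q\in\mathcal{D}_m}\xi_Q,\qquad Z:=\sqrt{\log(2\Xi)}.
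\end{equation*}

\emph{Step 1: one interval.} By It\^o's formula, $Y$ has drift at most $1$ and $\mathrm{d}\langle Y\rangle\leq4Y\dd t$. The function $f(r,y):=r^{-1/2}e^{y/(2r)}$ is increasing and convex in $y$, and it solves $\partial_rf+\partial_yf+2y\,\partial_y^2f=0$. Hence $\mathcal{E}_t:=\ell^{1/2}f(\ell+t-s,Y_t)$ has non-positive drift. Being non-negative, it is a supermartingale on $Q$, with $\mathcal{E}_s=1$. Since $\ell+t-s\leq2\ell$, we have $\xi_Q^4\leq\sqrt2\sup_Q\mathcal{E}$. So \eqref{eq:maximal} gives
\begin{equation*}
\E[\xi_Q^2\mid\mathcal{F}_s]\leq1+\int_1^\infty\sqrt2\,\lambda^{-2}\dd\lambda\leq4.
\end{equation*}

\emph{Step 2: all intervals.} By Step~1, $\bar\xi_Q:=\E[\xi_Q\mid\mathcal{F}_s]\leq2$ and $\E(\xi_Q-\bar\xi_Q)^2\leq4$. For fixed $m$ the variables $\xi_Q-\bar\xi_Q$, $Q\in\mathcal{D}_m$, are martingale differences and therefore orthogonal. Thus
\begin{equation*}
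\E\,\Xi\leq2+\sum_{m\geq0}2^{-m}\,\E\Big|\sum_{Q\in\mathcal{D}_m}(\xi_Q-\bar\xi_Q)\Big|\leq2+2\sum_{m\geq0}2^{-m/2}\leq9,
\end{equation*}
that is, $\E e^{Z^2}\leq18$.

\emph{Step 3: the pathwise bound.} For $t\in Q=[s,s+\ell]$ the product rule gives
\begin{equation*}
M_t-M_s=\Gamma_t(\widetilde M_t-\widetilde M_s)-\int_s^t(\widetilde M_r-\widetilde M_s)\dd\Gamma_r,
\end{equation*}
whence $\norm{M_t-M_s}_H\leq8\Gamma_T(\ell\log\xi_Q)^{1/2}$. Given $h\in(0,T]$, choose $m$ with $h\leq h_m<2h$. For $Q\in\mathcal{D}_m$ let $Q'$ be its right neighbour, with $\xi_{Q'}:=0$ if there is none. If $t\in Q\cap I_h$, then $t+h$ lies in $Q$ or $Q'$, and so
\begin{equation*}
\norm{\tau_hM(t)}_H\leq24\,\Gamma_T\big(2h\log(\xi_Q+\xi_{Q'})\big)^{1/2}.
\end{equation*}
Let $\psi:=\norm{\tau_hM}_H/(34\,\Gamma_T\sqrt h)$ on $I_h$ and $\psi:=0$ on the rest of $I$. As $24\sqrt2<34$, we have $e^{\psi^2}\leq\xi_Q+\xi_{Q'}$ on $Q$. Therefore $\frac1T\int_Ie^{\psi^2}\dd t\leq2\Xi=e^{Z^2}$. With $\theta:=1+c_T^2Z^2$, Jensen's inequality yields
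\begin{equation*}
\frac1T\int_Ie^{\psi^2/\theta}\dd t\leq e^{Z^2/\theta}\leq e^{1/c_T^2}=1+\frac1T.
\end{equation*}
This means that $\norm{\psi}_{L^{\Phi_2}(I)}\leq\sqrt\theta\leq1+c_TZ$. The bound holds for all $h$ at once.
\end{proof}

\subsection{Besov-Orlicz regularity of the solution}\label{sec:besov}

The first main result is that of \cite[Section~3.2]{Wic23}.

\begin{theorem}[Besov-Orlicz regularity]\label{thm:besov}
Under Assumption~\ref{ass:noise}, let $u$ be a strong solution of \eqref{eq:system} with $u\in L^q_\omega L^\infty_tL^2_x$ for some $q>2$. Then
\begin{equation}\label{eq:besov}
\norm{u}_{L^2_\omega B^{1/2}_{\Phi_2,\infty}L^2_x}\lesssim\norm{A}_{L^2_\omega L^2_tL^2_x}+\norm{u}_{L^q_\omega L^\infty_tL^2_x}+1.
\end{equation}
In the setting of Theorem~\ref{thm:gess} it follows that
\begin{equation*}
\norm{u}_{L^2_\omega B^{1/2}_{\Phi_2,\infty}L^2_x}\lesssim\norm{u_0}_{L^p_\omega W^{1,p}_x}^{p/2}+\norm{u}_{L^q_\omega L^\infty_tL^2_x}+1.
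\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{eq:HS}, Proposition~\ref{prop:integral} applies to the martingale $M$ in \eqref{eq:strong}, with $\Gamma_t$ a constant multiple of $1+\sup_{r\leq t}\norm{u(r)}_{L^2_x}$. The drift satisfies $\norm{\int_t^{t+h}A\dd s}_{L^2_x}\leq h^{1/2}\norm{A}_{L^2_tL^2_x}$. Applying \eqref{eq:cT} to these increments and to $u$ itself, we obtain almost surely
\begin{equation*}
\norm{u}_{B^{1/2}_{\Phi_2,\infty}L^2_x}\lesssim\norm{A}_{L^2_tL^2_x}+(1+Z)\big(1+\norm{u}_{L^\infty_tL^2_x}\big).
\end{equation*}
All moments of $Z$ are bounded. So H\"older's inequality with $\frac12=\frac{q-2}{2q}+\frac1q$ gives \eqref{eq:besov}. The second estimate follows from \eqref{eq:energy}.
\end{proof}

\subsection{Nikolskii regularity of the nonlinear gradient}\label{sec:nikolskii}

The second main result is that of \cite[Section~3.3]{Wic23}. There a moment of order $q>p$ is assumed. Our argument needs only $q=p$, an improvement that was obtained earlier for the $p$-Stokes system in \cite{Wic24}.

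\begin{theorem}[Nikolskii regularity]\label{thm:nikolskii}
Under Assumption~\ref{ass:noise}, let $u$ be a strong solution of \eqref{eq:system} with $u\in L^p_\omega L^\infty_tW^{1,p}_x$. Then
\begin{equation}\label{eq:nikolskii}
\norm{V(\nabla u)}_{L^2_\omega B^{1/2}_{2,\infty}L^2_x}^2\lesssim\norm{A}_{L^2_\omega L^2_tL^2_x}^2+\norm{u}_{L^p_\omega L^\infty_tW^{1,p}_x}^p+1.
\end{equation}
In the setting of Theorem~\ref{thm:gess} it follows that, for every $q\geq p$,
\begin{equation*}
\norm{V(\nabla u)}_{L^2_\omega B^{1/2}_{2,\infty}L^2_x}^2\lesssim\norm{u_0}_{L^p_\omega W^{1,p}_x}^p+\norm{u}_{L^q_\omega L^\infty_tW^{1,p}_x}^p+1.
\end{equation*}
\end{theorem}

\begin{proof}
Almost every path of $u$ is continuous in $L^2_x$ and essentially bounded in $W^{1,p}_{0,x}$, hence weakly continuous in $W^{1,p}_{0,x}$. In particular $u$ is progressively measurable in that space. Put
\begin{gather*}
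\sigma:=S(\nabla u),\qquad K:=1+\sup_{t\in I}\norm{u(t)}_{W^{1,p}_x},\qquad\Lambda:=K^p+\norm{A}_{L^2_tL^2_x}^2,\\
\delta(t,s):=\int_{\mathcal{O}}\mathcal{B}\big(\nabla u(s),\nabla u(t)\big)\dd x,\qquad D(h):=\int_0^{T-h}\delta(t,t+h)\dd t.
\end{gather*}
Then $0\leq\mathcal{J}(u(t))\lesssim K^p$ and $\norm{\sigma(t)}_{L^{p'}_x}\lesssim K^{p-1}$. Lemma~\ref{lem:bregman} and H\"older's inequality with $\frac1{p'}=\frac{p-2}{2p}+\frac12$ give
\begin{equation}\label{eq:increments}
\norm{\tau_hV(\nabla u)}_{L^2(I_h;L^2_x)}^2\lesssim D(h),\qquad\norm{\sigma(s)-\sigma(t)}_{L^{p'}_x}^2\lesssim K^{p-2}\delta(t,s).
\end{equation}
For a progressively measurable $F$ with paths in $L^2_tL^{p'}_x$ define the real random variable
\begin{equation*}
\mathcal{I}(F):=\sum_j\int_0^T\big(F,\nabla[g_j(\cdot,u)]\big)\dd\beta^j.
\end{equation*}
It is linear in $F$. By \eqref{eq:davis} and Lemma~\ref{lem:noise},
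\begin{equation}\label{eq:IF}
\E\abs{\mathcal{I}(F)}\lesssim\E\big[K\norm{F}_{L^2_tL^{p'}_x}\big].
\end{equation}

\emph{Step 1: a fixed step size.} Let $0<h\leq T$. The definition of $\mathcal{B}$ and an integration by parts in space give
\begin{equation}\label{eq:D}
D(h)=\int_0^{T-h}\big(\mathcal{J}(u(t+h))-\mathcal{J}(u(t))\big)\dd t+\int_0^{T-h}(A,\tau_hu)\dd t.
\end{equation}
The first integral telescopes to $\int_{T-h}^T\mathcal{J}(u)\dd t-\int_0^h\mathcal{J}(u)\dd t$, which is at most a constant times $hK^p$. For the second we use the backward averages
\begin{equation*}
\sigma_h(s):=\frac1h\int_{(s-h)^+}^{s\wedge(T-h)}\sigma(t)\dd t,\qquad A_h(s):=\Div\sigma_h(s)=\frac1h\int_{(s-h)^+}^{s\wedge(T-h)}A(t)\dd t.
\end{equation*}
The process $A_h$ is adapted and absolutely continuous in $L^2_x$. It vanishes at $s=0$ and at $s=T$, and $hA_h'(s)=\mathbf{1}_{\{s<T-h\}}A(s)-\mathbf{1}_{\{s>h\}}A(s-h)$. The product rule for $(A_h,u)$ and \eqref{eq:strong} therefore show that
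\begin{equation}\label{eq:product}
\begin{aligned}
\frac1h\int_0^{T-h}(A,\tau_hu)\dd t&=-\int_0^T(A_h',u)\dd s\\
&=\int_0^T(A_h,A)\dd s+\int_0^T(A_h,\mathrm{d}M).
\end{aligned}
\end{equation}
Averaging does not increase the $L^2_tL^2_x$-norm, so the first term on the right is at most $\norm{A}_{L^2_tL^2_x}^2$. The second equals $-\mathcal{I}(\sigma_h)$, because $g_j(\cdot,u)\in W^{1,p}_{0,x}$. Hence, almost surely,
\begin{equation}\label{eq:key}
h^{-1}D(h)\lesssim\Lambda+\abs{\mathcal{I}(\sigma_h)}.
\end{equation}
Since $\norm{\sigma_h(s)}_{L^{p'}_x}\lesssim K^{p-1}$, we conclude from \eqref{eq:IF} that
\begin{equation}\label{eq:mean}
\E D(h)\lesssim h\,\E\Lambda\qquad\text{for all }0<h\leq T.
\end{equation}

\emph{Step 2: all dyadic step sizes.} We use \eqref{eq:mean} to show that $\mathcal{I}(\sigma_h)$ converges to $\mathcal{I}(\sigma)$ at a rate. For $h\leq s\leq T-h$, Jensen's inequality and \eqref{eq:increments} give
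\begin{equation*}
\norm{\sigma_h(s)-\sigma(s)}_{L^{p'}_x}^2\lesssim\frac{K^{p-2}}h\int_0^h\delta(s-r,s)\dd r.
\end{equation*}
The remaining $s\in I$ form a set of measure at most $2h$, on which we use the bound $K^{2p-2}$. Integrating in $s$, we find
\begin{equation*}
K^2\norm{\sigma_h-\sigma}_{L^2_tL^{p'}_x}^2\lesssim K^p\Big(hK^p+\frac1h\int_0^hD(r)\dd r\Big).
\end{equation*}
By \eqref{eq:IF}, the Cauchy-Schwarz inequality and \eqref{eq:mean},
\begin{equation*}
\E\abs{\mathcal{I}(\sigma_h-\sigma)}\lesssim(\E K^p)^{1/2}\Big(h\,\E K^p+\frac1h\int_0^h\E D(r)\dd r\Big)^{1/2}\lesssim h^{1/2}\,\E\Lambda.
\end{equation*}
This is summable along $h=h_m$. Also $\E\abs{\mathcal{I}(\sigma)}\lesssim\E K^p$ by \eqref{eq:IF}. So \eqref{eq:key} shows that $R:=\sup_mh_m^{-1}D(h_m)$ satisfies
\begin{equation*}
\E R\lesssim\E\Lambda+\E\abs{\mathcal{I}(\sigma)}+\sum_{m\geq0}\E\abs{\mathcal{I}(\sigma_{h_m}-\sigma)}\lesssim\E\Lambda.
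\end{equation*}

\emph{Step 3: all step sizes.} The function $\rho(h):=\norm{\tau_hV(\nabla u)}_{L^2(I_h;L^2_x)}$ is subadditive, and it tends to $0$ with $h$ by the continuity of translations in $L^2$. By \eqref{eq:increments}, $\rho(h_m)\lesssim(Rh_m)^{1/2}$. Every $h\in(0,T]$ is a sum of distinct numbers $h_m\leq h$, so
\begin{equation*}
\rho(h)\lesssim R^{1/2}\sum_{m:\,h_m\leq h}h_m^{1/2}\lesssim(Rh)^{1/2}.
\end{equation*}
Together with $\norm{V(\nabla u)}_{L^2_tL^2_x}^2\lesssim K^p$, this gives
\begin{equation*}
\E\norm{V(\nabla u)}_{B^{1/2}_{2,\infty}L^2_x}^2\lesssim\E K^p+\E R\lesssim\E\Lambda,
\end{equation*}
which is \eqref{eq:nikolskii}. The second estimate follows from \eqref{eq:energy} and $L^q_\omega\hookrightarrow L^p_\omega$.
\end{proof}

\begin{remark}
By \eqref{eq:davis} and \eqref{eq:HS}, the last term of \eqref{eq:product} is also bounded in $L^1_\omega$ by a constant times $\E[K\norm{A}_{L^2_tL^2_x}]\leq\E\Lambda$. Hence \eqref{eq:mean} holds for a strong solution with $\E\Lambda<\infty$ under the growth bound \eqref{eq:HS} alone. The gradient bounds and the boundary condition on the $g_j$ are needed only to move the supremum over $h$ inside the expectation.
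\end{remark}

\begin{remark}
In addition to its two main theorems, \cite[Section~3.4]{Wic23} contains a conditional estimate for $V(\nabla u)$ in $B^{1/2}_{r,\infty}$, $r>2$, under the extra hypothesis $A\in L^2_\omega L^r_tL^2_x$. We do not reprove that estimate. The telescoping in \eqref{eq:D} is specific to $r=2$.
\end{remark}

\end{document}
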